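# The $\Theta_5$-graph has spanning ratio between 3.9 and 4.53

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $\Theta$-graph with five cones has spanning ratio at most $1/(\cos\frac{\pi}{5}-\sin\frac{\pi}{5})\approx 4.520$ on every point set. The best previous bound was $5.70$, which had itself replaced the original bound of $9.96$. We also give a set of 38 points on which the spanning ratio exceeds $3.902$, so the known lower bound of $\frac12(11\sqrt5-17)\approx 3.798$ is not tight. Together, these results remove about two thirds of the gap between the bounds. The exact value remains open.

## 1 Introduction

A geometric graph is a *$t$-spanner* if any two vertices are joined by a path that is at most $t$ times as long as the segment between them. The least such $t$ is its *spanning ratio*. The $\Theta_k$-graphs of Clarkson [9] and Keil [11] are among the simplest spanners: each vertex splits the plane into $k$ cones and connects to one nearby vertex in each. Fewer cones give fewer edges, so it is natural to ask how well these graphs perform when $k$ is small.

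Ruppert and Seidel [12] proved a constant bound for every $k\ge7$, and Bose et al. [6] sharpened it, obtaining exact values when $k\equiv2\pmod 4$. The spanning ratio of $\Theta_6$ is 2 [3]. At the other end, $\Theta_3$ is not a spanner [10], while $\Theta_4$ is [2], with ratio at most 17 [4].

The last case to be settled was $k=5$. Bose, Morin, van Renssen and Verdonschot [8] proved an upper bound of $\sqrt{50+22\sqrt5}\approx9.960$ and a lower bound of $\frac12(11\sqrt5-17)$; these results form Chapter 3 of Verdonschot's thesis [13]. Bose, Hill and Ooms [7] then reduced the upper bound to $5.70$. As far as we know, neither $5.70$ nor the lower bound has been improved since.

In this paper we improve both. Section 3 shows that the spanning ratio is at most
$$K=\frac{1}{\cos\frac\pi5-\sin\frac\pi5}=4.520147\ldots,$$
and Section 4 shows that it can exceed $3.902$.

Our starting point is the argument of [7], which uses induction on Euclidean distance and tries three paths taken from [8]: step from one endpoint, step from the other, or step from both. The constant $K$ already occurs in [7], as the bound for some of the easier cases. We show that it suffices for the hard ones too. Convexity reduces these to a few extreme configurations, and where the three paths fall short we use a fourth, which follows one cone for many steps alongside an empty triangle. Empty triangles have been used to confine paths in a similar way in the directed $\Theta_6$-graph [1, 5]. Our lower bound extends the edge-blocking construction of [8].

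## 2 Preliminaries

Let $e(\theta)$ be the unit vector at angle $\theta$ from the positive $x$-axis. For $i=0,\dots,4$, the cone $C_i$ has aperture $72^\circ$ and bisector $e(90^\circ-72^\circ i)$, and $C_i^u$ is its translate with apex $u$. Given a finite point set, the *neighbour* of $u$ in $C_i$ is the other point in $C_i^u$ whose projection on the bisector is nearest to $u$. The $\Theta_5$-graph is the undirected graph that joins each point to its neighbours. As in [13], we assume general position: no two points lie on a line parallel or perpendicular to a cone boundary. We write $\delta(u,w)$ for the length of a shortest path between $u$ and $w$, or $\infty$ if there is none.

If $w\in C_i^u$, the *canonical triangle* $\triangle_{uw}$ is the part of $C_i^u$ cut off by the line through $w$ perpendicular to the bisector. Its side on this line is its *far side*, and its *size* is the common length of the other two sides. The neighbour of $u$ in $C_i$ lies in $\triangle_{uw}$, so its distance from $u$ is at most this size.

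We use the constants
$$c=\cos36^\circ,\qquad s=\sin36^\circ,\qquad \varphi=2c\approx1.618,\qquad \gamma=\varphi^{-2}=2-\varphi\approx0.382 .$$
Note that $Kc=Ks+1$.

In Section 3, we write $(\sigma,\tau)$ for the vector $\sigma\,e(54^\circ)+\tau\,e(-54^\circ)$. Its length is
$$\|\sigma,\tau\|=\sqrt{\sigma^2+\tau^2-\sigma\tau/\varphi}.$$
In these coordinates, $e(18^\circ)=(1,1/\varphi)$, $e(-18^\circ)=(1/\varphi,1)$ and $2s\,e(72^\circ)=(1,-\gamma)$. This gives a simple description of two of the cones.

- The vector $(\sigma,\tau)$ lies in $C_1$ if and only if $0\le\tau\le\varphi\sigma$. Its canonical triangle then has size $\sigma+\gamma\tau$.
- The vector $-(\sigma,\tau)$ lies in $C_4$ if and only if $0\le\sigma\le\varphi\tau$. Its canonical triangle then has size $\gamma\sigma+\tau$.

The words "above", "upper" and "lower" always refer to the usual vertical direction.

## 3 Spanning ratio

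Suppose, for a contradiction, that some $\Theta_5$-graph has two vertices with $\delta(u,w)>K|uw|$. Among all such pairs, let $u,w$ be a closest one.

**Observation 1.** *If there are walks from $u$ to a vertex $u'$ and from $w$ to a vertex $w'$, of total length $\ell>0$, then $\ell+K|u'w'|>K|uw|$.*

*Proof.* Otherwise $|u'w'|<|uw|$, so $\delta(u',w')\le K|u'w'|$, and hence $\delta(u,w)\le K|uw|$. $\square$

Rotation by $72^\circ$ permutes the cones. After such rotations, and after exchanging the names $u$ and $w$ if needed, $w-u$ makes an angle of less than $18^\circ$ with the positive $x$-axis. Then $w\in C_1^u$ and $u\in C_4^w$. Writing $w-u=(A,B)$, we have
$$B/\varphi<A<\varphi B\qquad\text{and}\qquad |uw|\ge s(A+B),\tag{1}$$
where $s(A+B)$ is the horizontal extent of $uw$.

Let $p$ be the neighbour of $u$ in $C_1$, and let $q$ be the neighbour of $w$ in $C_4$. Reflection in a vertical line exchanges the roles of $(u,p,A)$ and $(w,q,B)$. This is the symmetry we refer to below.

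The upper boundaries of $C_1^u$ and $C_4^w$ cross in a point $m$, which we take as the origin. Thus $u=(-A,0)$ and $w=(0,B)$. Let $a$ and $b$ be the upper and lower ends of the far side of $\triangle_{uw}$, and let $d$ be the upper end of the far side of $\triangle_{wu}$. Then $a=(\gamma B,0)$ and $d=(0,-\gamma A)$. Write $p=(\sigma_p,\tau_p)$ and $q=(\sigma_q,\tau_q)$. Since $p\in\triangle_{uw}$ and $q\in\triangle_{wu}$,
$$\tau_p\ge0,\qquad \sigma_q\le0,\qquad \tau_q\ge-\gamma A,\qquad |up|\le A+\gamma B,\qquad |wq|\le\gamma A+B.\tag{2}$$

The two far sides have directions $108^\circ$ and $72^\circ$. Their supporting lines meet at an angle of $36^\circ$, in a point $o$ above $uw$. Let $U=|ou|$ and $W=|ow|$. The angles of triangle $ouw$ at $u$ and $w$ lie between $54^\circ$ and $90^\circ$, so
$$cW<U<W/c\qquad\text{and}\qquad|uw|^2=U^2+W^2-2cUW.\tag{3}$$
Finally, let $\kappa=0.5325$, and let $p_0$ be the point of segment $ow$ at distance $\kappa W$ from $o$.

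### 3.1 Locating the neighbours

We begin with an estimate that is used twice.

**Lemma 2.** $K|uw|-|up_0|>2.115\,W$.

*Proof.* Scale so that $W=1$, and let $t=U-c$ be the distance from $u$ to the projection of $w$ on the line $ou$. By (3), $0<t<s^2/c$. We have
$$|uw|=\sqrt{t^2+s^2}\qquad\text{and}\qquad|up_0|=\sqrt{\big(t+c(1-\kappa)\big)^2+\kappa^2s^2}.$$
Since $0.875^2+(2.6066/s)^2<20.4315<K^2$, the Cauchy–Schwarz inequality gives $K|uw|\ge0.875t+2.6066$. The function $0.875t+2.6066-|up_0|$ is concave in $t$. It exceeds $2.6066-0.4910$ at $t=0$, and $2.9802-0.8640$ at $t=s^2/c$. Both numbers exceed $2.115$. $\square$

Next, consider the region
$$R=\{z\in\mathbb R^2:\ |uz|+K|zw|\le K|uw|\}.$$
It is convex and contains $u$ and $w$. By Observation 1, $p\notin R$. We confine $p$ by finding four more points of $R$. The statement about $b$ is due to Bose, Hill and Ooms [7].

**Lemma 3.** *The region $R$ contains $b$, $p_0$, $r=(0.8A-B,\,0)$ and $m'=(0,\,B/7)$.*

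*Proof.* Let $\alpha$ be the angle between $uw$ and the bisector of $C_1^u$. Then $|ub|=|uw|\cos\alpha/c$ and $|bw|=|uw|(s\cos\alpha/c-\sin\alpha)$. Since $1+Ks=Kc$,
$$|ub|+K|bw|=K|uw|(\cos\alpha-\sin\alpha)\le K|uw|.$$

For $p_0$, we have $K|p_0w|=K(1-\kappa)W<2.114\,W$, so Lemma 2 applies.

For $r$, let $\rho=|ur|=1.8A-B$. By (1), $0<\rho<K|uw|$. We have $|rw|^2=|uw|^2-\rho(2A-B/\varphi)+\rho^2$. After squaring, the condition $K|rw|\le K|uw|-\rho$ becomes
$$(K^2-1)\rho+2K\|A,B\|\le K^2(2A-B/\varphi).$$
The left side is convex and homogeneous in $(A,B)$, and the right side is linear. By (1), it therefore suffices to check $(A,B)=(1/\varphi,1)$ and $(A,B)=(1,1/\varphi)$. To two decimals, the inequality there reads $11.23\le12.63$ and $32.01\le33.06$, respectively.

For $m'$, we have $|um'|=\|A,B/7\|\le A$, because $B/7\le A/\varphi$. Hence $|um'|+K|m'w|\le A+3.875B$. On the other hand, projecting $uw$ on $e(-18^\circ)$ and using $A>B/\varphi$ gives
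$$K|uw|\ge K(A\cos72^\circ+Bc)\ge1.396A+3.656B\ge A+3.875B.\qquad\square$$

Let $p^*$ be the point where the ray from $p$ in direction $e(54^\circ)$ meets the far side of $\triangle_{uw}$. Symmetrically, let $q^*$ be the point where the ray from $q$ in direction $e(126^\circ)$ meets the far side of $\triangle_{wu}$.

**Corollary 4.** *The following statements hold, as do their symmetric versions for $q$.*

1. *The vertex $p$ lies in triangle $uaw$, and $p\ne w$.*
2. *$|op^*|<\kappa W$ and $|up|\le|up^*|$.*
3. *If $\sigma_p\le0$, then $B>0.8A$ and $p$ lies in triangle $rmm'$. In particular, $\sigma_p\ge0.8A-B$.*

*Proof.* The first statement holds because triangle $uwb$ is contained in $R$.

For the second, the line through $p$ parallel to $ua$ meets the side $ub$ in a point of $R$, and $p$ lies between that point and $p^*$. So $p^*\notin R$. Since the segment $p_0b$ is contained in $R$, the point $p^*$ is closer to $o$ than $p_0$ is. Moreover, $p-u$ makes an angle of at most $72^\circ$ with $e(54^\circ)$, so $|up|\le|up^*|$.

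For the third, note that $p$ lies in triangle $umw$. If $B\le0.8A$, then $m$ lies on the segment $ur$, so this whole triangle is contained in $R$, which is impossible. Hence $r$ lies between $u$ and $m$. The quadrilateral $urm'w$ is contained in $R$, which leaves only triangle $rmm'$. $\square$

### 3.2 Walking alongside an empty triangle

The segment $pq$ may be so steep that $K|pq|$ is too weak an estimate. In that situation we use the emptiness of $\triangle_{wq}$. Define the linear function
$$H(\sigma,\tau)=h\sigma+\tau,\qquad\text{where}\quad h=\gamma+2sK=\varphi(K-1)\approx5.696 .$$
The two expressions for $h$ agree because $\gamma+\varphi=2=2K(c-s)$.

**Lemma 5.** *If $q\in C_4^p$, there is a walk from $p$ to a vertex $z$ whose length $\ell$ satisfies $\ell+K|zq|\le H(p-q)$.*

*Proof.* Start at $p$. As long as the current vertex is not $q$ and has $q$ in its cone $C_4$, move to its neighbour in $C_4$. Every step advances along the bisector of $C_4$, so the walk ends at some vertex $z$. It stays inside $\triangle_{pq}$.

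A step with vector $-(\sigma,\tau)$ has $\sigma\ge0$ and length at most $\gamma\sigma+\tau\le H(\sigma,\tau)$. Summing over all steps gives $\ell\le H(p-z)$. It remains to show that $K|zq|\le H(z-q)$. This is trivial if $z=q$, so assume that $z\neq q$ and write $z-q=(\sigma,\tau)$.

Since $z\in\triangle_{pq}$, its projection on the bisector of $C_4$ precedes that of $q$. This means that $\gamma\sigma+\tau>0$. It also means that $z\notin C_4^w$, because $q$ is the neighbour of $w$ in that cone.

By Corollary 4, $p$ lies strictly above the line supporting the lower boundary of $C_4^w$. The lower boundary of $C_4^p$ is parallel to this line, so $z$ lies strictly above it as well. Thus $z$ can avoid $C_4^w$ only by having a positive first coordinate. As $\sigma_q\le0$, we get $\sigma>0$.

Finally, the walk stopped because $q\notin C_4^z$, so $\tau<\sigma/\varphi$. Hence $z-q$ is a non-negative combination of $(1,-\gamma)$ and $(1,1/\varphi)$. These two vectors satisfy
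$$K\|1,-\gamma\|=2sK=H(1,-\gamma)\qquad\text{and}\qquad K\|1,1/\varphi\|=K<H(1,1/\varphi),$$
and the triangle inequality completes the proof. $\square$

We combine this estimate, its mirror image, and the direct estimate into a single function. For $\sigma,\tau\ge0$, let
$$D(\sigma,\tau)=\begin{cases}H(\sigma,\tau)&\text{if }\sigma\le\tau/\varphi,\\ K\|\sigma,\tau\|&\text{if }\tau/\varphi\le\sigma\le\varphi\tau,\\ H(\tau,\sigma)&\text{if }\varphi\tau\le\sigma.\end{cases}$$
The pieces agree where they meet, since $H(1/\varphi,1)=K=K\|1/\varphi,1\|$. Each piece is increasing in both variables on its range. Thus $D$ is increasing in both variables.

**Lemma 6.** *Let $\bar p$ and $\bar q$ lie on the segments $ow$ and $ou$, respectively, with $|o\bar p|\le\kappa W$ and $|o\bar q|\le\kappa U$. If both coordinates of $\bar p-\bar q$ are non-negative, then*
$$|u\bar p|+|w\bar q|+D(\bar p-\bar q)\le K|uw|.$$

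*Proof.* Let $\lambda=|o\bar q|$ and $\mu=|o\bar p|$, and denote the left side by $F(\lambda,\mu)$. The direction $e(-18^\circ)$ is perpendicular to $ou$, and $e(18^\circ)$ is perpendicular to $ow$. So the three ranges in the definition of $D$ correspond to $\lambda\le c\mu$, to $c\mu\le\lambda\le\mu/c$, and to $\mu\le c\lambda$.

In the first range, increasing $\lambda$ by $\varepsilon$ adds $\varepsilon\,e(72^\circ)$ to $\bar p-\bar q$. This increases $H$ by $\varepsilon K$, and decreases $|w\bar q|$ by at most $\varepsilon$. We may therefore increase $\lambda$ to $c\mu$, which is at most $\kappa U$ by (3). The third range is symmetric.

This leaves the middle range, where $F=|u\bar p|+|w\bar q|+K|\bar p\bar q|$ is a convex function of $(\lambda,\mu)$. Its domain is the quadrilateral with corners $(0,0)$, $(c\kappa W,\kappa W)$, $(\kappa U,\kappa W)$ and $(\kappa U,c\kappa U)$, so it suffices to check these.

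At the first corner, (3) gives $F=U+W\le|uw|/\sin18^\circ<K|uw|$.

At the second corner, $\bar p=p_0$, and Lemma 2 gives
$$F=|up_0|+\Big(\sqrt{1-c^2\kappa(2-\kappa)}+Ks\kappa\Big)W<|up_0|+2.114\,W<K|uw|.$$
The fourth corner is symmetric.

At the third corner, $|\bar p\bar q|=\kappa|uw|$. By the law of cosines, and since $|uw|^2\ge(2-2c)UW$,
$$|u\bar p|^2+|w\bar q|^2=(1+\kappa^2)|uw|^2+2c(1-\kappa)^2UW\le2.2094\,|uw|^2 .$$
Hence $|u\bar p|+|w\bar q|\le\sqrt{4.4188}\,|uw|<2.103\,|uw|<K(1-\kappa)|uw|$, as required. $\square$

### 3.3 Completing the proof

**Theorem 7.** *The $\Theta_5$-graph has spanning ratio at most $1/(\cos\frac\pi5-\sin\frac\pi5)<4.5202$.*

*Proof.* We derive a contradiction from the existence of the pair $u,w$. Write $p-q=(\sigma,\tau)$. We distinguish three cases, based on the signs of $\sigma$ and $\tau$.

**Case 1.** $\sigma<0$ and $\tau<0$. By (2), we have $\sigma_p\le\sigma<0$ and $-\tau_q\le\tau<0$. The third part of Corollary 4 and its symmetric version give $|\sigma|\le B-0.8A$ and $|\tau|\le A-0.8B$. Thus $|pq|\le0.2(A+B)$. Using (2) and (1),
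$$|up|+|wq|+K|pq|\le(1+\gamma+0.2K)(A+B)<Ks(A+B)\le K|uw|,$$
since $1+\gamma+0.2K<2.29$ and $Ks>2.656$. This contradicts Observation 1.

**Case 2.** Exactly one of $\sigma$ and $\tau$ is negative. By symmetry, assume that $\sigma<0\le\tau$. By (2), we have $\sigma_p\le\sigma<0\le\tau\le\tau_p+\gamma A$. When the coordinates of a vector have opposite signs, its length increases with their absolute values. Since $p-d=(\sigma_p,\tau_p+\gamma A)$, we get $|pq|\le|pd|$. Therefore
$$|up|+|wq|+K|pq|\le f(p),\qquad\text{where}\quad f(z)=|uz|+\gamma A+B+K|zd| .$$
The function $f$ is convex. By Corollary 4, $A<1.25B$ and $p$ lies in triangle $rmm'$. We show that $f\le Ks(A+B)$ at all three corners of this triangle.

For $z\in\{m,m'\}$, we have $|uz|\le A$ and $|zd|\le\gamma A+B/7$. So, whenever $A\le1.25B$,
$$f(z)\le3.109A+1.646B\le2.656(A+B).$$
For the remaining corner,
$$f(r)=(1.8+\gamma)A+K\,\|0.8A-B,\ \gamma A\|.$$
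This is convex and homogeneous in $(A,B)$, so it suffices to consider $A=1.25B$ and $A=B/\varphi$. In the former case, $r=m$. In the latter, $f(r)<4.16B$, whereas $Ks(A+B)>4.29B$.

Thus $f(p)\le Ks(A+B)\le K|uw|$, which again contradicts Observation 1.

**Case 3.** $\sigma\ge0$ and $\tau\ge0$. We first claim that
$$|up|+|wq|+D(p-q)>K|uw|.\tag{4}$$
In the middle range of $D$, this is Observation 1 applied to the edges $up$ and $wq$. In the first range, $q\in C_4^p$, and we apply Observation 1 after extending the edge $up$ by the walk of Lemma 5. The third range is symmetric.

Now replace $p$ by $p^*$ and $q$ by $q^*$. This adds non-negative multiples of $e(54^\circ)$ and $e(-54^\circ)$ to $p-q$, so $D$ does not decrease. By Corollary 4, neither do $|up|$ and $|wq|$. Hence (4) also holds for $p^*$ and $q^*$. But Corollary 4 shows that these points satisfy the hypotheses of Lemma 6, which gives the opposite inequality. $\square$

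## 4 Lower bound

We now construct a $\Theta_5$-graph in which two vertices, numbered 1 and 2, are far apart. As in [8], we repeatedly destroy an edge of a short path by placing new vertices just inside its two canonical triangles.

The main new ingredient is the group of vertices 32–38. It allows us to place vertex 10 almost level with vertex 1, which lengthens the path $1,10,8,4,3,2$. Without this group, such a placement would open a short route from vertex 10 to vertex 2.

**Theorem 8.** *There is a set of 38 points whose $\Theta_5$-graph has spanning ratio greater than $3.902$.*

*Proof.* Table 1 lists the points in Cartesian coordinates. For each point it also gives the neighbour in each cone, with a dash if the cone is empty. These entries follow directly from the definition, and six-digit values of the sines and cosines suffice to check them.

The last column assigns a label $L(v)$ to each vertex. For every edge $vv'$ in the table, $|L(v)-L(v')|\le|vv'|$; after squaring, this is a comparison of integers. Summing along any path from vertex 1 to vertex 2 shows that its length is at least $L(2)-L(1)=53723$. The distance between these vertices is less than $13768.001$, and $53723/13768.001>3.902$.

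Some of the points share a $y$-coordinate. However, no point lies on a cone boundary of another, and every neighbour is the unique nearest point in its cone. A sufficiently small perturbation therefore puts the set in general position, while preserving both the graph and the strict inequality. $\square$

| $v$ | $x$ | $y$ | $C_0$ | $C_1$ | $C_2$ | $C_3$ | $C_4$ | $L(v)$ |
|---:|---:|---:|:-:|:-:|:-:|:-:|:-:|---:|
| 1 | −5000 | 1 | 6 | 5 | 38 | 29 | 10 | 0 |
| 2 | −5001 | −13767 | 3 | 37 | 36 | 34 | 31 | 53723 |
| 3 | 5000 | 0 | 7 | 11 | 38 | 36 | 4 | 36707 |
| 4 | −1909 | 9508 | 16 | 15 | 3 | 8 | 20 | 24954 |
| 5 | 1909 | 9508 | 17 | 21 | 9 | 1 | 14 | 11752 |
| 6 | −11900 | 9505 | – | 12 | 1 | 8 | – | 11744 |
| 7 | 11900 | 9505 | – | – | 9 | 3 | 13 | 26592 |
| 8 | −13070 | 5872 | 6 | 20 | 10 | 29 | – | 13308 |
| 9 | 13070 | 5872 | 7 | – | 38 | 11 | 21 | 23490 |
| 10 | −13060 | 650 | 8 | 1 | 32 | 29 | – | 8086 |
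| 11 | 13060 | 650 | 9 | – | 38 | 36 | 3 | 28712 |
| 12 | −8060 | 14750 | – | 22 | 16 | 6 | – | 18244 |
| 13 | 8060 | 14750 | – | – | 7 | 17 | 23 | 20092 |
| 14 | −752 | 13066 | 24 | 27 | 5 | 18 | 22 | 16195 |
| 15 | 752 | 13066 | 25 | 23 | 19 | 4 | 26 | 20511 |
| 16 | −4492 | 13065 | – | 22 | 4 | 18 | 12 | 20634 |
| 17 | 4492 | 13065 | – | 13 | 19 | 5 | 23 | 16147 |
| 18 | −4933 | 11706 | 16 | 24 | 20 | 8 | 12 | 20591 |
| 19 | 4933 | 11706 | 17 | 13 | 9 | 21 | 25 | 16145 |
| 20 | −4932 | 10491 | 18 | 24 | 4 | 8 | 12 | 21806 |
| 21 | 4932 | 10491 | 19 | 13 | 9 | 5 | 25 | 14930 |
| 22 | −2500 | 15300 | – | 28 | 24 | 16 | 12 | 19031 |
| 23 | 2500 | 15300 | – | 13 | 17 | 25 | 28 | 19140 |
| 24 | −1501 | 14098 | – | 26 | 14 | 16 | 22 | 17470 |
| 25 | 1501 | 14098 | – | 23 | 17 | 15 | 27 | 19236 |
| 26 | −287 | 14494 | – | 28 | 15 | 24 | 22 | 18746 |
| 27 | 287 | 14494 | – | 23 | 25 | 14 | 28 | 17960 |
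| 28 | 0 | 14850 | – | 23 | 27 | 26 | 22 | 18417 |
| 29 | −18050 | −4260 | 8 | 10 | 32 | 30 | – | 13728 |
| 30 | −30000 | −9000 | – | 29 | 31 | – | – | 26583 |
| 31 | −22900 | −19550 | 30 | 32 | 33 | – | – | 38186 |
| 32 | −13050 | −19600 | 29 | 35 | 33 | – | 31 | 28336 |
| 33 | −13000 | −27800 | 32 | 34 | – | – | 31 | 36536 |
| 34 | −5020 | −25400 | 2 | 35 | – | – | 33 | 43784 |
| 35 | −1950 | −23190 | 36 | 37 | – | 34 | 32 | 40002 |
| 36 | 1500 | −18420 | 3 | 37 | – | 35 | 2 | 45888 |
| 37 | 15000 | −19500 | 38 | – | – | – | 36 | 35614 |
| 38 | 16980 | −7160 | 11 | – | – | 37 | 3 | 23117 |

**Table 1.** A $\Theta_5$-graph with spanning ratio greater than $3.902$. A shortest path from vertex 1 to vertex 2 is $1,5,14,24,26,15,4,3,2$.

## 5 Conclusions

We proved that the worst-case spanning ratio of the $\Theta_5$-graph lies between $3.902$ and $4.5202$. The previous interval ran from $3.798$ to $5.70$. We have not determined the exact value, and we do not expect either of our bounds to be tight.

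The constant $K$ comes from the corner $b$ in Lemma 3, but improving that one estimate would gain little. Suppose that $uw$ is horizontal, and that $p$ and $q$ lie on the far sides at distance $0.764\,|uw|$ from $w$ and $u$, respectively. Then each of the three basic paths already needs a constant of about $4.47$, and Lemma 5 gives no improvement. A substantially better upper bound will thus have to exploit how the recursive subproblems obstruct one another. These obstructions are also what limits our construction. A concrete next question is whether the spanning ratio of the $\Theta_5$-graph can exceed 4.
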